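# Sharp approximation of multi-dimensional Hamiltonian flows by billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smooth potentials that steepen to a hard wall generate flows that converge to a billiard. The $C^r$ error bounds of Rapoport, Rom-Kedar and Turaev deteriorate as $r$ grows: for the wall $e^{-Q/\epsilon}$ their bound is $\epsilon^{1/(r+2)}$. We remove this loss. In every dimension and every $C^r$ norm, the error near regular orbits is controlled by the width of the barrier, and its leading term is an explicit Hamiltonian vector field. For $e^{-Q/\epsilon}$ the error has exact order $\epsilon$ and a complete expansion in powers of $\epsilon$. We also find the sharp deflection at tangencies of any finite order. As an application, we prove that exponential, Gaussian and power-law walls split the separatrices of an unperturbed ellipsoid, with the single exception of the integrable Coulomb wall.

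## 1 Introduction

A particle that hits a real wall does not turn around at a point. It enters a thin layer where the potential rises steeply, and it comes out with a small shift in time and position. The billiard model ignores this layer. The model is used for gases of hard balls and for cold atoms in optical traps, so one would like to know exactly what the simplification costs.

Turaev and Rom-Kedar [1] gave general conditions under which a planar smooth flow converges to the billiard flow, with derivatives near regular reflections and in $C^0$ near quadratic tangencies. Rapoport, Rom-Kedar and Turaev [2] extended this to any dimension and estimated the error. Kloc and Rom-Kedar [3] added a background potential, and the convergence theorem is used for many-particle systems in [4]. For a layer of compact support along an ellipse, Ghisi and Gobbino [5, Lemma 6.1] recently showed that the passage map depends smoothly on the thickness of the layer.

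For general barriers, and in particular for barriers with tails, we know of no estimates better than those of [2]. The table compares them with ours. Here $Q$ is a function that vanishes on the boundary.

| Barrier | $C^r$ bound in [2] | $C^r$ bound here, for every $r$ |
|---|---|---|
| $e^{-Q/\epsilon}$ | $\epsilon^{1/(r+2)}$ | $\epsilon$ |
| $e^{-Q^2/\epsilon}$ | $(\epsilon/\lvert\ln\epsilon\rvert)^{1/(2r+4)}$ | $\epsilon^{1/2}$ |
| $(\epsilon/Q)^\alpha$, $\alpha>1$ | $\epsilon^{1/(r+2+1/\alpha)}$ | $\epsilon$ |
| $\epsilon/Q$ | $\epsilon^{1/(r+3)}$ | $\epsilon\lvert\ln\epsilon\rvert$ |
| $(\epsilon/Q)^\alpha$, $\alpha<1$ | $\epsilon^{1/(r+2+1/\alpha)}$ | $\epsilon^{\alpha}$ |

The bounds of [2] refer to an auxiliary billiard that depends on $r$ and $\epsilon$. Ours hold for the original billiard. Except when $\alpha=2$, no nearby billiard gives a better order.

The gain comes from the way the layer is divided. In [2] it is cut at a height of the potential that tends to zero, where the derivatives of the inverse barrier are large. We cut it at a fixed height. Below that height we eliminate the normal momentum by energy conservation. The force then disappears from the equations, and only the integral of the barrier matters. The division into three regions, the use of the normal momentum as independent variable near the turning point, and the Picard scheme are taken from [2].

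We also address two questions raised in the discussion of [2]. The first concerns degenerate tangencies, which cannot be avoided when the boundary has saddle points. Compactness and uniqueness results for the elastic bounce problem [6, 7] give qualitative information about such contacts. We obtain convergence with a sharp rate. The second question is whether softness alone can split the separatrices of an integrable billiard. Chaos in a soft ellipse has been observed numerically [8], and specially designed soft ellipses are integrable [9]. We prove splitting for a class of barriers in ellipsoids of any dimension.

Section 2 fixes the notation. Section 3 contains the approximation theorems, and Section 4 applies them to ellipsoids. A discussion follows, and the longer proofs are in the appendix.

## 2 Billiards in $d$ dimensions

### 2.1 The billiard flow

Let $D$ be a compact domain in $\mathbb R^d$ or $\mathbb T^d$ bounded by finitely many $C^\infty$ hypersurfaces. Near a boundary point that is not a corner, write $D=\{Q\ge0\}$, where $Q$ is smooth and $\nabla Q\ne0$. The billiard flow $\varphi^0_t$ is the free motion with Hamiltonian $H_0=p^2/2$ and elastic reflections at $\partial D$. We never consider collisions at corners.

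A collision is *regular* if it is transversal. It is a *tangency of order $k$* if the orbit is locally a line $\gamma$ with
$$Q(\gamma(t))=c\,t^k+O(t^{k+1}),\qquad c>0 .$$
Then $k$ is even, and $k=2$ is the non-degenerate case. A *regular segment* is a piece of orbit with interior end points and finitely many collisions, all regular.

### 2.2 Sections and the billiard map

Let $y(q)$ be a function with non-zero gradient, and let $x$ be coordinates that are constant along its gradient lines. With $(\xi,\eta)$ conjugate to $(x,y)$,
$$H_0=\tfrac12 g\eta^2+\tfrac12|\xi|^2_{x,y},\qquad g=|\nabla y|^2 .$$

A *section* is a piece of $\{y=\text{const}\}$ or of $\{t=\text{const}\}$ that lies in the interior of $D$ and is transversal to the orbits considered. On the first kind we use the coordinates $u=(x,\xi,t,E)$, where $E$ is the total energy. The momentum $\eta$ is recovered from $E$ and the direction of crossing. On the second kind we use $(q,p)$.

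Transition maps between sections preserve the differential of $p\,dq-E\,dt$. The Hamiltonian vector field of a function $f$ is
$$X_f=(f_\xi,-f_x,-f_E,f_t)\quad\text{or}\quad X_f=(f_p,-f_q).$$
Sums of maps and vector fields are taken in local charts.

Near the boundary we take $y=Q$. A reflection then changes the sign of $\eta$ and keeps $u$. The billiard map $B$ sends the value of $(x,\xi)$ at one collision to its value at the next, at $E=1/2$. Near regular orbits it is the return map to a section $\{Q=\text{const}>0,\ \dot Q>0\}$, which we identify with the collision space by following the billiard back to the wall. Thus time-$T$ maps and Poincaré maps are both transition maps.

## 3 Smooth Hamiltonian approximation

### 3.1 Setup and conditions on the potential

Let $\varphi^\epsilon_t$ be the flow of $H=p^2/2+V(q;\epsilon)$, with $V$ smooth in $q$. Fix $r\ge1$ and $E_1>1/2$. All energies are close to $1/2$ and below $E_1$, so values of $V$ above $E_1$ play no role.

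**Condition I.** $V\to0$ in $C^{r+1}$ on compact subsets of the interior of $D$.

**Condition II.** In a fixed neighborhood of the boundary, away from corners, $V=W(Q(q);\epsilon)$, where the barrier $W$ is non-negative and non-increasing.

**Condition III.** For every $\nu>0$ and all small $\epsilon$, the barrier has an inverse $\mathcal Q(w;\epsilon)$ on $[\nu,E_1]$, and $\mathcal Q\to0$ in $C^{r+1}[\nu,E_1]$.

These are essentially Conditions I–IV of [2], for $C^\infty$ data. Different boundary pieces may carry different barriers. If $Q$ depends on $\epsilon$ and converges smoothly, Theorem 1 holds with $D$ replaced by $\{Q(\cdot;\epsilon)\ge0\}$, because its constants are uniform under small smooth changes of $Q$.

### 3.2 Asymptotics for regular reflections

Fix a compact family of regular segments running from one section to another, and let $\Phi_0$ be the billiard transition map. The *layer* of a collision is the part of the segment around it on which $Q\le\delta$.

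Choose $\delta,\nu>0$, **independent of $\epsilon$**, so that the momentum $p_n$ normal to the level sets of $Q$ satisfies $p_n^2>4\nu$ in all layers. Let $D_0$ be a compact subset of the interior containing a neighborhood of the remaining parts of the segments. Put $y_\nu=\mathcal Q(\nu;\epsilon)$ and
$$m=\|V\|_{C^{r+1}(D_0)},\qquad M=\|\mathcal Q\|_{C^{r+1}[\nu/2,E_1]},\qquad J=\int_{y_\nu}^{\delta}W\,dy,$$
$$\sigma=m+M+J .$$
Condition III gives $W(y;\epsilon)\to0$ for each $y>0$. Hence $J\to0$ and $\sigma\to0$.

For a small smooth potential, the first correction would be generated by $\int V\,dt$ along the billiard orbit. Near a collision this integral has to be modified. Set
$$\Lambda(u,y,w)=\sqrt{(2E-|\xi|^2_{x,y}-2w)/g}.$$
For a collision with data $u_c$, let $u_\pm(y)$ be the outgoing and incoming lines, continued slightly through the wall. Let $y_*=\mathcal Q(p_n^2/2;\epsilon)$, with $p_n$ taken at the collision, and define
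$$\begin{aligned}K_c={}&\sum_\pm\int_{y_\nu}^{\delta}\big[\Lambda(u_\pm(y),y,0)-\Lambda(u_\pm(y),y,W(y))\big]dy\\&+2y_\nu\Lambda(u_c,0,0)-2\int_{y_*}^{y_\nu}\Lambda(u_c,0,W(y))\,dy .\end{aligned}\tag{1}$$
Finally, as a function of the initial point of the segment, let
$$K=\int_{\text{outside the layers}}V\,dt+\sum_cK_c .$$

**Theorem 1.** *Under Conditions I–III, the smooth transition map $\Phi_\epsilon$ is defined near the given family for all small $\epsilon$. We have $X_K=O_{C^r}(\sigma)$ and*
$$\Phi_\epsilon=\Phi_0+O_{C^r}(\sigma),\qquad \Phi_\epsilon=\Phi_0\circ(\mathrm{id}+X_K)+O_{C^{r-1}}(\sigma^2).$$
*The positions of the two particles differ by $O(\sigma)$ at all times, including the times of collision.*

No derivative of the tail of $W$ inside the layers enters $\sigma$, and the derivatives of $\mathcal Q$ are taken on a fixed interval. This is why the rate does not deteriorate with $r$ for the usual barriers.

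Call the potential *scaling with exponent $\beta>1$* if
$$W(y;\epsilon)=U(y/\epsilon),\qquad U(s)=O(s^{-\beta})\ \text{ as } s\to\infty,$$
and $m=O(\epsilon^\beta)$ for every $r$ and $D_0$. Then $\mathcal Q=\epsilon Y$, where $Y$ is the inverse of $U$. Since $Y(w)=O(w^{-1/\beta})$, we can define its Abel transform
$$A(s)=\int_0^{s^2/2}\frac{Y(w)\,dw}{\sqrt{s^2-2w}}=\frac s2\int_0^1\frac{Y(s^2v/2)}{\sqrt{1-v}}\,dv. \tag{2}$$
Its derivative determines the classical time delay of the one-dimensional barrier; compare [10, §12].

**Theorem 2.** *Let the potential be scaling with exponent $\beta>1$.*

**(a)** *For every $r$,*
$$\Phi_\epsilon=\Phi_0\circ(\mathrm{id}+\epsilon X_{K_1})+O_{C^r}(\epsilon^\beta+\epsilon^2|\ln\epsilon|),\qquad K_1=\sum_c\frac{2A(p_n)}{|\nabla Q|},$$
*where the summands are evaluated at the collisions.*

**(b)** *If $\beta$ can be taken arbitrarily large, there are smooth coefficients $\Phi^{(j)}$ such that, for all $N$ and $r$,*
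$$\Phi_\epsilon=\Phi_0+\sum_{j=1}^N\epsilon^j\Phi^{(j)}+O_{C^r}(\epsilon^{N+1}).$$

**(c)** *Suppose $Y$ is not of the form $c_0+c_1w^{-1/2}$ on $(0,1/2)$. At every smooth boundary point there are two regular segments of a common duration $T$, and a constant $c>0$, with the following property. Let $D_\epsilon$ be any tables whose boundaries tend to $\partial D$ in $C^1$ near that point. For small $\epsilon$, the time-$T$ maps of the smooth flow and of the billiard in $D_\epsilon$ differ by at least $c\epsilon$ at the initial point of one of the two segments.*

The reason for (c) is simple. A particle with normal momentum $p_n$ behaves as if the wall were at $Q=\epsilon A'(p_n)$. A hard wall cannot be in different places for different angles.

#### 3.2.1 Error estimates for model potentials

As in [2], we assume that the interior is dominated by the boundary. Here this means that $m=O(\epsilon^N)$ for all $N$ for the exponential and Gaussian barriers, and $m=O(\epsilon^\alpha)$ for the power law.

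**Proposition 1.** *The last column of the table bounds $\Phi_\epsilon-\Phi_0$ in every $C^r$ norm. Moreover:*

1. *The exponential and Gaussian barriers have complete expansions in powers of $\epsilon$ and $\epsilon^{1/2}$ respectively.*
2. *For $\alpha\neq2$, and for the first two barriers, no $C^1$-close tables give a smaller order of error, even in $C^0$.*
3. *If $\alpha=2$ and $|\nabla Q|$ is constant on $\partial D$, the error is $O(\epsilon^2|\ln\epsilon|)$.*
4. *If $\alpha<1$ and $V=(\epsilon/Q)^\alpha$ throughout $D$, then*
$$\Phi_\epsilon=\Phi_0\circ(\mathrm{id}+\epsilon^\alpha X_{K_1})+o_{C^r}(\epsilon^\alpha),\qquad K_1=\int Q^{-\alpha}dt .$$

*Proof.* Theorem 2 covers the exponential barrier, the Gaussian barrier with $\epsilon^{1/2}$ in place of $\epsilon$, and the powers $\alpha>1$. For these powers $A(s)$ is a multiple of $s^{1-2/\alpha}$. So $K_1$ is locally constant in the situation of item 3.

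For $\alpha=1$ we have $\sigma=O(\epsilon|\ln\epsilon|)$. Formula (9) below gives $A_\epsilon(s)=\epsilon|\ln\epsilon|/s+O(\epsilon)$, and the remainder in (8) is $O(\epsilon)$. The proof of Theorem 2(c) applies with the scale $\epsilon|\ln\epsilon|$ and $A(s)=1/s$.

For $\alpha<1$ we have $\sigma=O(\epsilon^\alpha)$. On a short collision-free segment near the wall the force changes the momentum by an amount of exact order $\epsilon^\alpha$. This gives the lower bound.

For item 4, the first integrand in (1) equals $W/(g\Lambda)+O(W^2)$, with $\Lambda$ taken at $w=0$. Along the billiard lines $dy/(g\Lambda)=|dt|$, and $\int_{y_\nu}^\delta W^2dy=o(\epsilon^\alpha)$. The other terms of (1) and the omitted integral $\int_0^{y_\nu}W\,dy$ are $O(\epsilon)$. These estimates hold with all derivatives in $u_c$. ∎

### 3.3 Tangencies of finite order

A tangency of order $k$ has its own length scale,
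$$\ell_k(\epsilon)=\inf\{\ell>0:\ W(\ell;\epsilon)\le\ell^{2-2/k}\}.$$
At distance $\ell_k$ from the wall, the potential is comparable to the normal kinetic energy of the tangent line. Condition III implies $\ell_k\to0$.

**Theorem 3.** *Assume Conditions I–III, and let the line $\gamma$ have a tangency of order $k$ at $t=0$. There are $t_0,C>0$ such that the following holds for small $\epsilon$ and $\Delta$.*

**(a)** *A smooth orbit that is $\Delta$-close to $(\gamma,\dot\gamma)$ at time $-t_0$ stays $C(\Delta+\ell_k)^{1-1/k}$-close to it on $[-t_0,t_0]$.*

**(b)** *Suppose $\ell_k>0$ and $W(R\ell_k)\le R^{-a}W(\ell_k)$ for $R\ge1$, with a fixed $a>0$. Then the momentum of the orbit with $\Delta=0$ changes on this interval by at least $c\,\ell_k^{1-1/k}$, with $c>0$ independent of $\epsilon$.*

The three model barriers satisfy the hypothesis of (b). Their scales $\ell_k$ have the orders $\epsilon|\ln\epsilon|$, $(\epsilon|\ln\epsilon|)^{1/2}$ and $\epsilon^{\alpha/(\alpha+2-2/k)}$.

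Alternating Theorems 1 and 3 along an orbit removes the non-degeneracy assumption from the $C^0$ convergence in [2].

**Corollary 1.** *Let $\rho_0$ and $\varphi_T^0\rho_0$ be interior points. Suppose the orbit between them has finitely many collisions, which are regular except for successive tangencies of orders $k_1,\dots,k_n$. Put*
$$\Delta_0=|\rho-\rho_0|+\sigma,\qquad \Delta_j=(\Delta_{j-1}+\ell_{k_j})^{1-1/k_j}.$$
*Then $|\varphi^\epsilon_T\rho-\varphi^0_T\rho_0|\le C\Delta_n$ for small $\epsilon$ and $\rho$ near $\rho_0$.*

### 3.4 Persistence of periodic and homoclinic orbits

A fixed point with no multiplier equal to $1$ depends Lipschitz-continuously on the map. If it is hyperbolic, compact pieces of its invariant manifolds depend Lipschitz-continuously in $C^1$ on the map in $C^3$. The latter fact follows from the implicit-function proof of the stable manifold theorem [11], with the map as a parameter.

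Hence, by Theorem 1 with $r=3$, regular non-degenerate periodic orbits and regular compact pieces of their invariant manifolds move by $O(\sigma)$.

Consider, for example, the deformed ellipsoids of [12], whose separatrices split transversally by an amount proportional to the deformation parameter $\gamma$. If the conditions hold uniformly in $\gamma$, the splitting survives whenever $\sigma=o(\gamma)$. For the exponential barrier this requires only $\epsilon=o(\gamma)$, where [2] requires $\epsilon<\gamma^{3+\varkappa}$ with $\varkappa>0$. For the Gaussian barrier, $\epsilon=o(\gamma^2)$ replaces $\epsilon<\gamma^{6+\varkappa}$.

## 4 Application to ellipsoidal billiards with potential

We now leave the ellipsoid undeformed and let
$$Q=1-\sum_{i=1}^d q_i^2/a_i^2,\qquad a_1>a_2>a_3\ge\dots\ge a_d>0,\qquad V=U(Q/\epsilon).$$
For $d=2$ the condition on the axes is just $a_1>a_2$.

### 4.1 The billiard in an ellipsoid

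The following description of the planar separatrix is classical; see [12]. Write $a=a_1$ and $b=a_2$, and define
$$\cosh\frac h2=\frac ab,\qquad \kappa=\sinh^2\frac h2,\qquad z(t)=\frac{\cosh^2t}{\cosh^2t+\kappa}.$$
In the $(q_1,q_2)$-plane, the orbits homoclinic to the long axis have, up to reflection, the collision points
$$(-1)^j(a\tanh t_j,\ b\operatorname{sech}t_j),\qquad t_j=t+jh. \tag{3}$$
Indeed, successive chords cross the long axis at $\mp a\tanh(h/2)$, which are the foci.

Since $Q$ is quadratic, $p_n|\nabla Q|$ has the same value at all collisions of an orbit. On (3) this value is $2/a$. With $z_j=z(t_j)$, direct computation gives
$$p_n=\sqrt{z_j},\qquad |\nabla Q|=\frac2{a\sqrt{z_j}},\qquad l_j=2a\,z(t_j+h/2), \tag{4}$$
where $l_j$ is the length of the chord leaving collision $j$. After identifying $(q,p)$ with $(-q,-p)$, the long axis becomes a fixed point of $B$. The family (3) becomes a separatrix loop on which $B$ acts by $t\mapsto t+h$.

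### 4.2 Smooth potential in an ellipsoid

A real function on an open interval is a *Pick function* if it continues analytically to the upper half-plane with non-negative imaginary part there. By Loewner's theory [13], these functions form a convex cone that is closed under pointwise limits. A Pick function on $(0,4/3)$ has the form
$$\Gamma(z)=\Gamma(1)+\int_{[-1,3]}\frac{z-1}{1-\lambda(z-1)}\,d\mu(\lambda), \tag{5}$$
with $\mu$ a finite positive measure.

**Theorem 4.** *Assume one of the following:*

**(i)** *the potential is scaling with exponent $\beta>1$, and $-Y$ is a Pick function on $(0,2/3)$;*

**(ii)** *$U(s)=s^{-\alpha}$ with $0<\alpha<1$.*

*Then, for all small $\epsilon$, the periodic orbit along the long axis on the level $H=1/2$ is hyperbolic and has transverse homoclinic orbits. In particular, the flow has positive topological entropy. The planar separatrices split by an amount of exact order $\epsilon$ in case (i) and $\epsilon^\alpha$ in case (ii).*

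Case (i) includes $U=e^{-s}$, $U=e^{-s^2}$ and $U=s^{-\alpha}$ with $\alpha>1$. For them $-Y$ is $\ln w$, $-\sqrt{-\ln w}$ and $-w^{-1/\alpha}$, and each of these maps the upper half-plane into itself.

The remaining power $\alpha=1$ is a true exception. For distinct semi-axes, let $\lambda_i$ be the elliptic coordinates. Then $Q=\prod\lambda_i/\prod a_i^2$, and
$$\frac1{\prod_i\lambda_i}=\sum_i\frac1{\lambda_i\prod_{j\ne i}(\lambda_j-\lambda_i)}.$$
Thus $\epsilon/Q$ has Stäckel form, and the flow is integrable for every $\epsilon$. Separable potentials of this kind are well known [14].

The proof of Theorem 4 rests on a lemma proved in Section 6.5.

**Lemma 1.** *Let $\Gamma$ be a non-constant Pick function on $(0,4/3)$ with $z\Gamma(z)\to0$ as $z\to0$, and let*
$$L(t)=\sum_{j\in\mathbb Z}\big[\Gamma(1)-z_j\Gamma(z_j)\big].$$
*Then $L'(t)=c(t)\sin(2\pi t/h)$, where $c$ is continuous and has no zeros.*

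*Proof of Theorem 4.* The $(q_1,q_2)$-plane is invariant, and we first work in it. By Theorem 2(a) and Proposition 1, near the closure of the separatrix the Poincaré map is
$$B\circ(\mathrm{id}+\epsilon'X_{K_1})+o_{C^r}(\epsilon')$$
for every $r$. Here $\epsilon'=\epsilon$ in case (i) and $\epsilon'=\epsilon^\alpha$ in case (ii).

We use the Melnikov theorem for exact symplectic maps [15]. For the composition of $B$ with the time-$\epsilon'$ flow of $K_1$, the displacement between the unstable and stable manifolds, in cotangent coordinates over a compact piece of the separatrix, is $\pm\epsilon'\,dL+O(\epsilon'^2)$. The potential $L$ is the sum along the unperturbed orbit of $K_1$ minus its value at the fixed point. By Section 3.4, our remainder changes this displacement by $o(\epsilon')$ in $C^1$. So non-degenerate critical points of $L$ give transverse homoclinic points.

In case (i), formulas (2) and (4) show that collision $j$ contributes $-z_j\Gamma(z_j)$, where
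$$\Gamma(z)=-\frac a2\int_0^1\frac{Y(zv/2)}{\sqrt{1-v}}\,dv .$$
This is a pointwise limit of positive combinations of Pick functions on $(0,4/3)$. It is strictly increasing, and it is $O(z^{-1/\beta})$ at zero. Lemma 1 applies.

In case (ii), along a chord of length $l$ we have $Q=(2/a)\,s(l-s)/l$, with $s$ the arc length. So $\int Q^{-\alpha}ds$ is a positive multiple of $l^{1-\alpha}$. Summing over whole chords instead of from section to section changes $L$ by a telescoping sum that vanishes. By (4), Lemma 1 applies with $\Gamma$ a positive multiple of $-z^{-\alpha}$ and with $t$ shifted by $h/2$.

In both cases $L$ has exactly two critical points per period, both non-degenerate. This proves the theorem in the plane.

It remains to treat the directions $i\ge3$. By the reflection symmetries, the linearization along a planar orbit splits into the planar block and one block for each such $i$. For the billiard, the reflection law and (4) give the equation of block $i$:
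$$\frac{\zeta_{j+1}+\zeta_j}{l_j}+\frac{\zeta_j+\zeta_{j-1}}{l_{j-1}}=\frac{2az_j}{a_i^2}\,\zeta_j ,\tag{6}$$
where $(-1)^j\zeta_j$ is the coordinate $q_i$ at collision $j$. On the long axis, $z_j=1$ and $l_j=2a$, so (6) is hyperbolic for every $i\ge2$. Hence a bounded solution along (3) decays exponentially at both ends.

The second coordinate of (3) obeys the same reflection law, so $s_j=\operatorname{sech}t_j>0$ solves (6) with $a_i=b$. The Cauchy–Schwarz inequality gives
$$(\zeta_j+\zeta_{j+1})^2\le(s_j+s_{j+1})\Big(\frac{\zeta_j^2}{s_j}+\frac{\zeta_{j+1}^2}{s_{j+1}}\Big).$$
Multiply (6) by a bounded solution $\zeta_j$ and sum over $j$. We get
$$\sum_j\frac{2az_j}{a_i^2}\zeta_j^2=\sum_j\frac{(\zeta_j+\zeta_{j+1})^2}{l_j}\le\sum_j\frac{2az_j}{b^2}\zeta_j^2 .$$
Since $a_i<b$, this forces $\zeta=0$.

Thus the stable and unstable lines of each normal block are distinct for the billiard. This is an open condition, and the homoclinic orbits found above converge to orbits (3). They are therefore transverse in the whole energy level for small $\epsilon$. Positive entropy follows from the Smale–Birkhoff theorem. ∎

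Applying the planar case to a coordinate plane with unequal axes gives positive entropy in every ellipsoid other than a ball.

## 5 Discussion

The results can be summarized as follows.

- Theorems 1 and 2 replace the estimates of [2] by bounds whose order does not depend on $r$ for scaling barriers. They identify the leading correction and show that only an inverse-square barrier can do better than its own width.
- Theorem 3 gives convergence through tangencies of every finite order, with the sharp deflection for the model barriers.
- Theorem 4 shows that the softness of the wall alone creates chaos in an ellipsoid. Among the power laws, only $\alpha=1$ escapes.

Some limits should be kept in mind. We assumed $C^\infty$ data, whereas [2] works with $C^{r+1}$ data. The constants in Theorems 1 and 2 depend on the number of collisions and on their angles. Corners, gliding orbits and tangencies of infinite order are not treated.

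## 6 Appendix

### 6.1 Picard iteration with an integrable right-hand side

**Lemma 2.** *Let $v'=f(v,s)$, where $\int\|f(\cdot,s)\|_{C^r}ds\le\sigma$ on a fixed neighborhood of the initial data. For small $\sigma$, the solution exists on the whole interval, and the solution map equals*
$$\mathrm{id}+O_{C^r}(\sigma)=\mathrm{id}+\int f(\cdot,s)\,ds+O_{C^{r-1}}(\sigma^2).$$

*Proof.* The solution moves by at most $\sigma$, so it stays in the neighborhood. Gronwall's inequality for the variational equations of orders $1,\dots,r$ gives the first estimate. Consequently
$$\|f(v(s),s)-f(v(0),s)\|_{C^{r-1}}\le C\sigma\|f(\cdot,s)\|_{C^r},$$
and integration gives the second. ∎

### 6.2 Proof of Theorem 1

We cut each segment at $Q=\delta$ and $Q=y_\nu$. Write $\Lambda_0(u,y)=\Lambda(u,y,0)$ and $F=H_0-E$. In a layer the equations of motion are
$$\dot u=X_F,\qquad \dot y=g\eta,\qquad \dot\eta=-F_y-W'(y),\qquad F+W(y)=0,$$
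where $X_F$ is computed at fixed $(y,\eta)$.

**Free flight.** Apply Lemma 2 in the variables $(q-pt,p)$, and find the crossing time by the implicit function theorem. The transition map is $O_{C^r}(m)$-close to the free one. Up to $O_{C^{r-1}}(m^2)$, their difference is $\partial_\lambda\Psi_\lambda|_{\lambda=0}$, where $\Psi_\lambda$ is the transition map of $H_0+\lambda V$.

Write this derivative as $Z\circ\Psi_0$. Let $\vartheta=p\,dq-E\,dt$, and let $\mathcal A_\lambda$ be the integral of $\vartheta$ along the orbit. Then $\Psi_\lambda^*\vartheta-\vartheta=d\mathcal A_\lambda$. The first variation of the action under the constraint $H_0+\lambda V=E$ gives
$$\partial_\lambda\mathcal A_\lambda|_{\lambda=0}=\vartheta(Z)\circ\Psi_0-\int V\,dt .$$
By Cartan's formula, $\Psi_0^*(i_Zd\vartheta)=-d\int V\,dt$. So the correction is generated by $\int V\,dt$.

**The tail, $y_\nu\le y\le\delta$.** Here $0\le W\le\nu$, so $\Lambda$ is smooth and bounded away from zero near the orbits considered. Energy conservation gives $\eta=\pm\Lambda(u,y,W(y))$. Differentiating the energy relation in $u$ gives $X_F=-g\Lambda X_\Lambda$. Therefore
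$$\frac{du}{dy}=\mp X_{\Lambda(\cdot,y,W(y))},$$
with the upper sign on the outgoing branch. No derivative of $W$ appears.

Let $\psi^\pm_y$ be the symplectic solution map of this equation with $W=0$, from level $0$ to level $y$. Put $u=\psi_y^\pm(\zeta)$. For the billiard, $\zeta$ equals $u_c$ on both branches. For the smooth flow,
$$\frac{d\zeta}{dy}=\pm X_{G_\pm(\cdot,y,W(y))},\qquad G_\pm(\cdot,y,w)=\big[\Lambda_0(\cdot,y)-\Lambda(\cdot,y,w)\big]\circ\psi^\pm_y .$$

The function $G_\pm$ is smooth and vanishes at $w=0$. So every $C^r$ norm of the right-hand side is $O(W(y))$, and Lemma 2 applies with the small parameter $J$. On the incoming branch $y$ decreases. Hence the two branches change $\zeta$ by $O_{C^r}(J)$, and up to $O_{C^{r-1}}(J^2)$ these changes are generated by the two terms in the first line of (1).

**The turning region, $y\le y_\nu$.** Put $w=-F=W(y)$. While $w>\nu/2$ we have $W'=1/\mathcal Q'(w)$. So $\dot\eta>0$ for small $\epsilon$, and
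$$\frac{d(u,y)}{d\eta}=-\frac{\mathcal Q'(-F)}{1+\mathcal Q'(-F)F_y}\,(X_F,\ g\eta). \tag{7}$$
Let $\eta_*=\Lambda(u_{\rm in},0,\nu)$, which is bounded away from zero. The right-hand side of (7) is $O_{C^r}(M)$ on an interval of $\eta$ that contains $[-\eta_*,\eta_*]$ with a fixed margin. By Lemma 2, $(u,y)$ changes by $O_{C^r}(M)$.

The orbit enters at $\eta=-\eta_*+O_{C^r}(M)$. It leaves at the positive root of $-F=\nu$. This root is simple, so it equals $\eta_*+O_{C^r}(M)$. There is no earlier exit, because $\dot y$ has the sign of $\eta$. Thus
$$u_{\rm out}=u_{\rm in}-\int_{-\eta_*}^{\eta_*}\mathcal Q'(-F)\,X_F\,d\eta+O_{C^{r-1}}(M^2),$$
with the integrand evaluated at $(u_{\rm in},0,\eta)$.

Now compute in two ways the area of the region $\{(y,\eta):\ y\le y_\nu,\ F(u,0,\eta)+W(y)\le0\}$:
$$S(u)=2\int_{y_*}^{y_\nu}\Lambda(u,0,W(y))\,dy=\int_{-\eta_*}^{\eta_*}\big[y_\nu-\mathcal Q(-F)\big]d\eta .$$
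The last integrand vanishes at both end points, so $X_S=\int\mathcal Q'(-F)X_F\,d\eta$. Hence $u_{\rm out}=u_{\rm in}-X_S+O_{C^{r-1}}(M^2)$.

Also $\psi^\pm_{y_\nu}=\mathrm{id}\mp y_\nu X_{\Lambda_0(\cdot,0)}+O(M^2)$ in every $C^r$ norm. So the change of $\zeta$ in the turning region is generated by $2y_\nu\Lambda_0(\cdot,0)-S$. This is the second line of (1).

**Composition.** Each of the finitely many pieces is a smooth symplectic billiard map composed with $\mathrm{id}+O_{C^r}(\sigma)$. In each piece the correction is a Hamiltonian field up to $O_{C^{r-1}}(\sigma^2)$. Symplectic maps pull back Hamiltonian fields to Hamiltonian fields, and cross terms are $O_{C^{r-1}}(\sigma^2)$. The Hamiltonians therefore add up to $K$.

Finally, in every piece each point $(q,t)$ of the smooth orbit lies within $O(\sigma)$ of the billiard orbit in space-time. The billiard has bounded speed, which gives the estimate on positions. ∎

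### 6.3 Proof of Theorem 2

**(a)** We have $M,J=O(\epsilon)$, so $\sigma=O(\epsilon)$ for every $r$. Replacing $G_\pm(\zeta,y,w)$ by $G_\pm(\zeta,0,w)$ costs $O(|y|w)$, with all derivatives in $\zeta$. So (1) becomes
$$K_c=\frac{2A_\epsilon(p_n)}{|\nabla Q|}+O\Big(\int_{y_\nu}^\delta|y|\,W\,dy\Big), \tag{8}$$
where, by Fubini's theorem,
$$A_\epsilon(s)=s\delta-\int_{\mathcal Q(s^2/2)}^{\delta}\sqrt{s^2-2W}\,dy=\int_0^{s^2/2}\frac{\min(\mathcal Q(w;\epsilon),\delta)}{\sqrt{s^2-2w}}\,dw. \tag{9}$$
These two formulas do not use $\beta>1$.

For $\beta>1$, the remainder in (8) is $O(\epsilon^\beta+\epsilon^2|\ln\epsilon|)$. The difference $\epsilon A-A_\epsilon$ and its derivatives are $O(\int_\delta^\infty W\,dy)=O(\epsilon^\beta)$. The interior term of $K$ is $O(\epsilon^\beta)$. Theorem 1, used with $r+1$, gives (a).

**(b)** The free flights differ from those of the billiard by $O(\epsilon^N)$ for all $N$. In (7) we have $\mathcal Q'=\epsilon Y'$, so the turning map is smooth in $\epsilon$ up to $\epsilon=0$.

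In the tail, insert a smooth cutoff $\chi(y)$ equal to $1$ for $y\le\delta/2$ and to $0$ for $y\ge\delta$. By Lemma 2 this changes the map by $O(\epsilon^N)$ for all $N$. With $s=y/\epsilon$, the equation becomes
$$\frac{d\zeta}{ds}=\pm\epsilon\,\chi(\epsilon s)\,X_{G_\pm(\cdot,\epsilon s,U(s))},\qquad Y(\nu)\le s<\infty .$$
Each derivative of the right-hand side that has order $j$ in $\epsilon$, and any order in $\zeta$, is bounded by $C(1+|s|)^jU(s)$. This bound is integrable and independent of $\epsilon$. So the solution map is $C^\infty$ in $(\zeta,\epsilon)$ up to $\epsilon=0$. Taylor's formula for the composition proves (b).

**(c)** If $A'$ were constant on $(0,1)$, then $A$ would be the transform of some function $c_0+c_1w^{-1/2}$. The Abel transform is injective, so this is excluded. Choose two short unit-speed segments that reflect at the given point $x_c$, with normal momenta $s_1,s_2$ such that $A'(s_1)\ne A'(s_2)$.

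Take states $\rho,\rho'$ near the two ends of one of these segments. Let $q^-(t)$ be the free motion through $\rho$ at time $0$, and $q^+(t)$ the free motion through $\rho'$ at time $T$. The equation $Q(q^-(t))=Q(q^+(t))$ has a simple root near the collision time. Let $(\hat x,\hat y)$ be the coordinates of $q^-$ at this root. They are smooth functions of $(\rho,\rho')$.

If $\rho'$ is the image of $\rho$ under the billiard in $D_\epsilon$, then $(\hat x,\hat y)$ is the collision point. It lies on $\partial D_\epsilon$, which is a graph $y=e_\epsilon(x)$ with $\nabla e_\epsilon\to0$.

Now let $\rho$ be the initial point of segment $i$, and let $\rho'=\varphi^\epsilon_T\rho$. Since $p_n^2=2E-|\xi|^2$, part (a) shows that the outgoing line crosses $Q=0$ with the delay
$$-\epsilon\,\partial_EK_1+o(\epsilon)=-\frac{2\epsilon A'(s_i)}{s_i|\nabla Q|}+o(\epsilon).$$
Near the collision, $dQ/dt=\mp s_i|\nabla Q|+O(\epsilon)$ on the two lines. Therefore
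$$\hat y=\epsilon A'(s_i)+o(\epsilon),\qquad \hat x=x_c+O(\epsilon).$$

Suppose both errors were at most $c\epsilon$. Then the two collision points on $\partial D_\epsilon$ would be $O(\epsilon)$ apart, so their heights would differ by $o(\epsilon)$. This gives $|A'(s_1)-A'(s_2)|\le Cc+o(1)$, which is false for small $c$. ∎

### 6.4 Proof of Theorem 3

**(a)** Take a small $\ell>0$ with $\ell\ge\max(\Delta,\ell_k)$, and put $\theta=\ell^{1-1/k}$. Then $W(\ell)\le\theta^2$ and $\ell\le\theta$. Write
$$y=Q(q(t)),\quad y_0=Q(\gamma(t)),\quad v=q-\gamma,\quad f=-W'(y)\ge0,\quad \Pi(t)=\int_{-t_0}^tf\,ds .$$
Since $\ddot v=f\,\nabla Q(q)$,
$$|\dot v|\le C(\ell+\Pi),\qquad |v|\le C(\ell+t_0\Pi).$$
It suffices to prove $\Pi(t_0)\le C\theta$.

The speed is bounded, so the orbit stays in an $O(t_0)$-neighborhood of $\gamma(0)$. For small $t_0$, the products $\langle\nabla Q(q(t)),\nabla Q(q(s))\rangle$ lie between two positive constants. We have $\dot y-\dot y_0=O(|v|)+\langle\nabla Q(q),\dot v\rangle$. After decreasing $t_0$ once more, this gives
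$$-C\ell+c\,\Pi\le\dot y-\dot y_0\le C\ell+C\,\Pi,\qquad y\ge y_0-C\ell. \tag{10}$$

Let $\tau=R\ell^{1/k}$, with $R$ a large constant. For $\tau\le|t|\le t_0$ we then have
$$y\ge c|t|^k\ge\ell,\qquad W(y)\le\theta^2,\qquad |\dot y_0|\ge c|t|^{k-1}\ge cR^{k-1}\theta .$$

*Approach, $t\le-\tau$.* As long as $\Pi\le\theta$, (10) gives $\dot y\le-2\theta$. Since $dW/dt=-f\dot y$, it follows that $\Pi\le W(y)/(2\theta)\le\theta/2$. By continuity, $\Pi(-\tau)\le\theta/2$.

*Contact, $|t|\le\tau$.* Let $e=\dot y^2/(2g)+W(y)$. From $\ddot y=Q''[p,p]+fg$, the terms containing $f$ cancel in $\dot e$, and
$$|\dot e|\le C\,|Q''[p,p]|\sqrt e+Ce .$$
Moreover,
$$|Q''[p,p]|\le|\ddot y_0|+C(|v|+|\dot v|)\le C\big(\tau^{k-2}+\ell+\Pi(\tau)\big).$$
Allow the constants to depend on $R$ in this step. Then $e(-\tau)\le C\theta^2$, and Gronwall's inequality gives $|\dot y|\le C\sqrt e\le C(\theta+\tau\Pi(\tau))$. The lower bound in (10) now yields $\Pi(\tau)\le C\theta+C\tau\Pi(\tau)$. For small $\ell$ we conclude that $\Pi(\tau)\le C\theta$, and that $|\dot y|\le C\theta$ on this interval.

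*Departure, $t\ge\tau$.* By (10), $\dot y\ge\dot y_0-C\ell\ge2\theta$. Hence $\Pi(t_0)-\Pi(\tau)\le W(y(\tau))/(2\theta)\le\theta/2$. This proves (a).

**(b)** Take $\Delta=0$ and $\ell=\ell_k$, so that $W(\ell)=\theta^2$. During the approach, $|\dot y|\ge c|t|^{k-1}$ and $W(y(-\tau))\le(cR^k)^{-a}\theta^2$, with $c$ independent of $R$. So
$$\int_{-t_0}^{-\tau}|t|f\,dt\le C\tau^{2-k}W(y(-\tau))\le CR^{-ak}\ell .$$
Also $y(0)\le C|v(0)|\le C\int_{-t_0}^0|t|f\,dt$. We can therefore fix $R$ so large that
$$W(y(-\tau))\le\theta^2/2,\qquad y(0)\le\ell/2+C\tau\,\Pi(0).$$

If $y(0)>\ell$, the second inequality gives $\Pi(0)\ge c\theta$. If $y(0)\le\ell$, then
$$\theta^2/2\le W(y(0))-W(y(-\tau))\le\Pi(0)\max_{|t|\le\tau}|\dot y|\le C\theta\,\Pi(0),$$
and again $\Pi(0)\ge c\theta$. Finally, $\langle\nabla Q(\gamma(0)),\dot v(t_0)\rangle\ge c\,\Pi(t_0)\ge c\,\Pi(0)$. ∎

### 6.5 Proof of Lemma 1

Use the representation (5). The measure $\mu$ is non-zero because $\Gamma$ is not constant. Dominated convergence gives $z\Gamma(z)\to-\mu(\{-1\})$ as $z\to0$, so $\mu(\{-1\})=0$.

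For $u>0$ put
$$N_u(t)=\frac{\sinh^2u}{\cosh^2t+\sinh^2u}=\frac{\tanh u}{2}\big[\tanh(t+u)-\tanh(t-u)\big].$$
Then $1-z=N_{h/2}$, and $\sum_jN_{h/2}(t_j)$ telescopes to a constant. Hence
$$L=\text{const}+\int L_\lambda\,d\mu(\lambda),\qquad L_\lambda(t)=\sum_j\frac{z_j(1-z_j)}{1+\lambda(1-z_j)} .$$
The sums and their derivatives converge uniformly in $\lambda$, since $1+\lambda(1-z_j)\ge z_j\ge b^2/a^2$.

For $\lambda\in(-1,3]$ define $u>0$ by $\sinh^2u=(1+\lambda)\kappa$. Since $\sinh^2h=4\kappa(1+\kappa)>4\kappa$, we have $0<u<h$. Also $u-h/2$ has the sign of $\lambda$. Partial fractions in $\cosh^2t$ give
$$\frac{z(1-z)}{1+\lambda(1-z)}=\frac{N_u-N_{h/2}}{\lambda}.$$
Therefore, with the case $\lambda=0$ understood as a limit,
$$L_\lambda'(t)=\frac{\tanh u}{2\lambda}\big[P(t+u)-P(t-u)\big],\qquad P(t)=\sum_j\operatorname{sech}^2(t+jh).$$

The function $P$ is even and elliptic, with periods $h$ and $i\pi$. Its only pole in a period cell is the double pole at $i\pi/2$. So $P'$ has exactly three zeros in a cell. By oddness they are $0$, $h/2$ and $h/2+i\pi/2$, and they are simple. On the real line we can thus write $P(t)=\Theta(\cos(2\pi t/h))$, where $\Theta\in C^1[-1,1]$ and $\Theta'$ has no zeros.

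Let $\bar\Theta(t,u)$ be the mean of $\Theta'$ between $\cos(2\pi(t-u)/h)$ and $\cos(2\pi(t+u)/h)$. Then
$$L_\lambda'(t)=\bar\Theta(t,u)\,\tanh u\cdot\frac{-\sin(2\pi u/h)}{\lambda}\cdot\sin\frac{2\pi t}{h}.$$
The factor $-\sin(2\pi u/h)/\lambda$ is positive and bounded on $(-1,3]$, and it has a positive limit at $\lambda=0$. The factor $\bar\Theta$ is continuous and bounded, and it has a fixed sign. Integration against $\mu$ proves the lemma. ∎
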